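\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Albouy--Moeckel Pfaffians]{Pfaffians of collinear central configurations --- triangular realisations and the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for collinear central configurations asks for the masses which make $n$ given points on a line central. It is governed by the Pfaffian of the antisymmetric matrix with entries $f(x_j-x_i)$, $i<j$, where $f$ is the force law. Albouy and Moeckel conjectured that for Newton's law this Pfaffian never vanishes, and this had been verified for $n\le 10$. We prove the conjecture for all $n$ and every completely monotone force, with a sharp lower bound. The method resembles the realisation of Muttalib--Borodin ensembles by triangular matrices. Householder reflections encode $f$ in a triangular matrix with non-negative entries, and the Pfaffian becomes the total weight of a chain of interlacing sets. An integration over interlacing variables then gives the sign of the Pfaffian, and of its bordered versions, for $f(t)=t^\gamma$ with any real $\gamma$. As a consequence the inverse problem is solved for any number of bodies, including the determination of when the masses are positive.
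\end{abstract}

\maketitle

\section{Introduction}

A question going back to Moulton's study \cite{Mo} of the collinear $n$-body problem concerns the antisymmetric $n\times n$ matrix $A$ with entries
\begin{equation}\label{A}
A_{ij}=f(x_j-x_i)\quad (i<j),\qquad x_1<x_2<\dots<x_n .
\end{equation}
Here $f(t)$ is the attraction between unit masses at distance $t$, so that $\sum_jA_{ij}m_j$ is the acceleration of the $i$-th body when masses $m_j$ are placed at the points $x_j$. With the total mass normalised to one, the configuration $x=(x_1,\dots,x_n)$ is called central if for some real $\lambda$
\begin{equation}\label{CC}
\sum_{j=1}^nA_{ij}m_j=-\lambda(x_i-c)\quad(i=1,\dots,n),\qquad \sum_{j=1}^n m_j=1,\quad c=\sum_{j=1}^n m_jx_j .
\end{equation}
For $\lambda>0$ these are the collinear configurations which can rotate rigidly, with $\lambda$ the square of the angular velocity. Moulton showed, for Newton's law $f(t)=t^{-2}$, that positive masses in a prescribed order have exactly one central configuration up to translation and dilation. In the inverse problem $x$ is given, and one seeks the real masses which satisfy \eqref{CC}. For $n$ even the answer hinges on whether $\Pf A$ can vanish.

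A proof that it cannot was published by Buchanan \cite{Bu} in 1909. Albouy and Moeckel \cite{AM} found that the argument is incorrect. They showed for $n\le6$ that every configuration determines a one-parameter family of masses, the parameter being $c$ for $n$ even and $\lambda$ for $n$ odd, and they conjectured that the Pfaffians involved are nonzero, and the conclusion valid, for all $n$. Their computer assisted treatment of six bodies was replaced by an analytic one in \cite{Xi}. The strongest result known to us is due to Ferrario \cite{Fe}. He proved that the Pfaffians are positive for $n\le 6$ and all potentials homogeneous of negative degree, and, with computer assistance, for $n\le10$ in the Newtonian case.

We will consider two classes of forces. One consists of the power laws
\begin{equation}\label{pow}
f(t)=t^\gamma,\qquad \gamma\in\R .
\end{equation}
The other consists of the completely monotone functions. By Bernstein's theorem \cite[Ch.~IV]{Wi} these are the functions
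\begin{equation}\label{CM}
f(t)=\int_{[0,\infty)}e^{-\alpha t}\,d\mu(\alpha),\qquad t>0,
\end{equation}
with $\mu$ a positive measure, which we take to be nonzero. The classes overlap in the case $\gamma\le0$, since $d\mu(\alpha)=\alpha^{-\gamma-1}d\alpha/\Gamma(-\gamma)$ gives \eqref{pow} for $\gamma<0$, and a point mass at the origin gives $\gamma=0$.

Our method has a parallel in random matrix theory. In their work on Muttalib--Borodin ensembles, Forrester and Wang \cite{FW}, building on \cite{AvMW,Ch}, use Householder reflections to replace a Gaussian matrix by a triangular one \cite[Prop.~2.1]{FW}. The triangular model is then built up in steps, with consecutive steps related by interlacing. An integration over interlacing variables \cite[Lem.~2.6]{FW} exhibits the determinant $\det[z_j^{\alpha_k}]$, for real exponents $\alpha_k$ and up to an explicit factor, as the total weight of a chain of interlacing configurations \cite[Cor.~2.8]{FW}. In this form its sign is evident.

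We give a similar representation for a family of bordered Pfaffians, which has this determinant at one extreme and $\Pf A$ at the other. A force which is a sum of exponentials is realised by a triangular matrix, and the Pfaffians by chains of interlacing sets (Section \ref{S2}). Passing to a limit gives a lower bound for all forces \eqref{CM} (Section \ref{S3}). We extend the integration formula of \cite{FW} to Pfaffians, where it lowers $\gamma$ by two, and so reach all power laws (Section \ref{S4}). The results are then applied to \eqref{CC} (Section \ref{S5}).

Several other ingredients have a history. The two-sided form of the Householder reduction is that of Golub and Kahan \cite{GK}. The use of non-negative minors together with the Perron--Frobenius theorem is due to Gantmacher and Krein \cite{GaKr}, and sums over non-colliding paths were related to determinants in \cite{KM} and to Pfaffians in \cite{St}. It is also known, in the Monte Carlo simulation of quantum impurities, that fermionic signs disappear when a bath is rewritten as a chain coupled at one end \cite{YCKUB}. Section \ref{S2.2} contains a version of that argument.

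\subsection{Main results for power law forces}

We state the results here for \eqref{pow}. The counterparts for \eqref{CM} are given in the body of the paper. The first result settles the conjecture of Albouy and Moeckel on the Pfaffian, Newton's law being the case $\gamma=-2$.

\begin{prop}\label{M1}
Let $f(t)=t^\gamma$ with $\gamma\le0$. For every even $n$ and all $x_1<\dots<x_n$,
\begin{equation}\label{lb}
\Pf A\ \ge\ \prod_{i=1}^{n/2}(x_{2i}-x_{2i-1})^\gamma>0 .
\end{equation}
\end{prop}

This is a special case of Proposition \ref{P3}.

The inverse problem also involves bordered Pfaffians. Let $n=2\nu+r$ with $\nu,r\ge0$. Suppose $\mathcal M$ is a set of disjoint pairs $(i_1,j_1),\dots,(i_\nu,j_\nu)$ from $\{1,\dots,n\}$, with $i_a<j_a$, and let $l_1<\dots<l_r$ be the remaining indices. Write $\sgn\mathcal M$ for the sign of the permutation $(i_1,j_1,\dots,i_\nu,j_\nu,l_1,\dots,l_r)$. For functions $\phi_1,\dots,\phi_r$ we set
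\begin{equation}\label{P}
P(f;x;\phi_1,\dots,\phi_r)=\sum_{\mathcal M}\sgn\mathcal M\prod_{(i,j)\in\mathcal M}f(x_j-x_i)\;\det[\phi_k(x_{l_a})]_{a,k=1,\dots,r},
\end{equation}
the sum being over all such $\mathcal M$ with $\nu$ pairs. With the choice $\phi_k(t)=t^{k-1}/(k-1)!$ this will be denoted $P_r(x)$, or $P^\gamma_r(x)$ if the exponent in \eqref{pow} is to be shown. Thus $P_0(x)=\Pf A$, while $P_1(x)$ is the Pfaffian of $A$ bordered by a column of ones.

\begin{prop}\label{M2}
Let $\gamma\in\R$ and $n=2\nu+r$. For all $x_1<\dots<x_n$ the number $P_r^\gamma(x)$ has the same sign (positive, negative or zero) as
\begin{equation}\label{Pi}
\Pi_{\nu,r}(\gamma)=\prod_{j=1}^{\nu+r-1}(2j-1-\gamma)^{\min(\nu,\,\nu+r-j)},
\end{equation}
where $0^0=1$. In particular $P_r^\gamma(x)>0$ for $\gamma<1$. For $n$ even, $\Pf A$ vanishes identically if $\gamma$ is an odd integer with $1\le\gamma\le n-3$, and vanishes nowhere otherwise.
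\end{prop}

The proof is given in Section \ref{S4.2}.

To describe the masses, write $x^{(i)}$ for the configuration with $x_i$ removed, and define
\begin{equation}\label{star}
\lambda_*(x)=\frac{P_0(x)}{P_2(x)}\quad(n\text{ even}),\qquad
c_*(x)=\frac{P(f;x;\mathrm{id})}{P_1(x)}\quad(n\text{ odd}),
\end{equation}
where $\mathrm{id}(t)=t$.

\begin{prop}\label{M3}
Let $f(t)=t^\gamma$ with $\gamma<1$, let $n\ge2$, and fix $x_1<\dots<x_n$.
\begin{enumerate}[label=(\alph*)]
\item For $n$ even, \eqref{CC} has exactly one solution $m$ for each $c\in\R$, and always $\lambda=\lambda_*(x)$. The masses are all positive if and only if
\begin{equation}\label{pos1}
\max_{i\ \mathrm{even}}c_*(x^{(i)})<c<\min_{i\ \mathrm{odd}}c_*(x^{(i)}).
\end{equation}
\item For $n$ odd, \eqref{CC} has exactly one solution $m$ for each $\lambda\in\R$, and always $c=c_*(x)$. The masses are all positive if and only if
\begin{equation}\label{pos2}
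\max_{i\ \mathrm{even}}\lambda_*(x^{(i)})<\lambda<\min_{i\ \mathrm{odd}}\lambda_*(x^{(i)}).
\end{equation}
\end{enumerate}
\end{prop}

This follows from Propositions \ref{P5} and \ref{P6}, which also give formulas for the masses.

\section{Triangular realisations}\label{S2}

In this section the points are integers $p_1<\dots<p_n$, and the force is
\begin{equation}\label{g}
g(p)=\sum_{k=1}^Nu_k^2s_k^{\,p},\qquad s_1>\dots>s_N>0,
\end{equation}
where $u=(u_1,\dots,u_N)^T$ is a unit vector with positive entries. The standard basis of $\R^N$ is denoted $e_1,\dots,e_N$.

\subsection{The Householder reduction}

We have $g(p)=\langle u,(X^TX)^pu\rangle$ with $X=\diag(\sqrt{s_1},\dots,\sqrt{s_N})$. Our first task is to trade $u$ for a coordinate vector, at the cost of making $X$ triangular.

\begin{prop}\label{P1}
There is an upper-triangular $N\times N$ matrix $Y$, whose entries $Y_{ij}$ are non-negative and vanish unless $j\in\{i,i+1\}$, and an orthonormal basis $v_1,\dots,v_N$ of $\R^N$, such that $W=Y^TY$ satisfies
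\begin{equation}\label{W}
Wv_k=s_kv_k,\qquad \langle e_1,v_k\rangle=u_k\qquad(k=1,\dots,N).
\end{equation}
In particular $g(p)=\langle e_1,W^pe_1\rangle$.
\end{prop}

\begin{proof}
Any real vector can be sent to a non-negative multiple of the first coordinate vector by a Householder reflection, where we count the identity as such a reflection. Let $V_0$ be a reflection which exchanges $u$ and $e_1$, and begin with the matrix $XV_0$.

Suppose that the first $l-1$ rows and the first $l-1$ columns already have the required form. Multiply on the left by a reflection which acts on rows $l,\dots,N$ and sends the part of column $l$ in these rows to a non-negative multiple of its first coordinate vector. These rows vanish in the first $l-1$ columns, so the earlier work is undisturbed. If $l<N$, multiply on the right by a reflection $V_l$ which acts on columns $l+1,\dots,N$ and does the same to the part of row $l$ in these columns. The first $l-1$ rows vanish in these columns, so again nothing is disturbed. Now the first $l$ rows and columns have the required form.

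After $N$ steps we have $Y=UXV$, with $U$ orthogonal and $V=V_0V_1\cdots V_{N-1}$. Since $V_le_1=e_1$ for $l\ge1$, we have $Ve_1=u$. Hence $W=V^T\diag(s_1,\dots,s_N)V$, and $v_k=V^Te_k$ satisfies \eqref{W}.
\end{proof}

The minors of $Y$ are supported on interlacing pairs of sets.

\begin{lemma}\label{L1}
For $I=\{i_1<\dots<i_d\}$ and $J=\{j_1<\dots<j_d\}$, the minor of $Y$ with rows $I$ and columns $J$ equals $\prod_{a=1}^dY_{i_aj_a}$. It is therefore non-negative, and it is zero unless
\begin{equation}\label{int}
i_1\le j_1\le i_2\le j_2\le\dots\le i_d\le j_d .
\end{equation}
\end{lemma}

\begin{proof}
A permutation $\sigma$ contributes to the minor only if $j_{\sigma(a)}\in\{i_a,i_a+1\}$ for all $a$. Then $i_a\le j_{\sigma(a)}\le i_a+1\le i_{a+1}\le j_{\sigma(a+1)}$. So $\sigma$ is the identity and \eqref{int} holds.
\end{proof}

\subsection{A chain of interlacing sets}\label{S2.2}

Let $\Lambda=\bigoplus_d\Lambda^d$ be the exterior algebra of $\R^N$. It has the orthonormal basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_d}$, indexed by the sets $I=\{i_1<\dots<i_d\}$, with $e_\emptyset=1$. A vector or an operator will be called non-negative if all its entries in this basis are non-negative.

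A matrix $B$ induces the operator $B^\wedge(z_1\wedge\dots\wedge z_d)=Bz_1\wedge\dots\wedge Bz_d$, whose entries are the minors of $B$. By Lemma \ref{L1},
\[
T:=W^\wedge=(Y^\wedge)^TY^\wedge
\]
is non-negative. It is also symmetric and invertible, and $Te_\emptyset=e_\emptyset$.

For $z\in\R^N$ let $a^\dagger(z)\xi=z\wedge\xi$, and let $a(z)$ be the transpose of this operator. Explicitly,
\begin{equation}\label{ann}
a(z)\,(z_d\wedge\dots\wedge z_1)=\sum_{b=1}^d(-1)^{d-b}\langle z,z_b\rangle\;z_d\wedge\dots\wedge z_{b+1}\wedge z_{b-1}\wedge\dots\wedge z_1 .
\end{equation}
We put $\psi=a^\dagger(e_1)+a(e_1)$. As $1$ is the smallest index, $\psi e_I$ equals $e_{I\cup\{1\}}$ if $1\notin I$ and $e_{I\setminus\{1\}}$ if $1\in I$, with no sign. This is the reason for moving $u$ to $e_1$. It follows that the vector
\begin{equation}\label{Psi}
\Psi(p_1,\dots,p_n)=\psi\,T^{p_n-p_{n-1}}\,\psi\cdots\psi\,T^{p_2-p_1}\,\psi\,e_\emptyset
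\end{equation}
is non-negative.

\begin{prop}\label{P2}
Let $n=2\nu+r\ge1$ with $r\le N$, and let $\phi_k(p)=s_k^{-p}$. Put $\zeta=v_r\wedge\dots\wedge v_1$, with $\zeta=e_\emptyset$ if $r=0$. Then $\zeta$ is non-negative, and
\begin{equation}\label{real}
P(g;p_1,\dots,p_n;\phi_1,\dots,\phi_r)=\Big(\prod_{k=1}^ru_ks_k^{\,p_n}\Big)^{-1}\big\langle\zeta,\Psi(p_1,\dots,p_n)\big\rangle .
\end{equation}
\end{prop}

\begin{proof}
Put $b_i=W^{-p_i}e_1$ and $b_i'=W^{p_i}e_1$. Since $W$ is symmetric,
\[
\psi_i:=T^{-p_i}\psi\,T^{p_i}=a^\dagger(b_i)+a(b_i'),\qquad \Psi(p_1,\dots,p_n)=T^{p_n}\psi_n\cdots\psi_1e_\emptyset .
\]
Proposition \ref{P1} gives $\langle b_j',b_i\rangle=g(p_j-p_i)$. We claim the following form of Wick's formula:
\begin{equation}\label{wick}
\psi_n\cdots\psi_1e_\emptyset=\sum_{\mathcal M}\sgn\mathcal M\prod_{(i,j)\in\mathcal M}g(p_j-p_i)\;\;b_{l_d}\wedge\dots\wedge b_{l_1}.
\end{equation}
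Here $\mathcal M$ runs over the sets of disjoint pairs from $\{1,\dots,n\}$ of every size, and $l_1<\dots<l_d$ are the unpaired indices.

For $n=0$ this is trivial. Assume it for $n$ and apply $\psi_{n+1}$. The operator $a^\dagger(b_{n+1})$ produces the terms in which $n+1$ is unpaired, with unchanged sign. By \eqref{ann}, the operator $a(b'_{n+1})$ produces the terms in which $n+1$ is paired with some $l_b$, with the extra factor $(-1)^{d-b}g(p_{n+1}-p_{l_b})$. The sign is the correct one: in the word $(\dots,l_1,\dots,l_d,n+1)$ it takes $d-b$ transpositions to bring $l_b$ next to $n+1$, and moving the pair $(l_b,n+1)$ to the front is an even permutation. This proves \eqref{wick}.

Only the terms with $d=r$ have a component along $\zeta$. For these, \eqref{W} shows that
\[
\big\langle\zeta,T^{p_n}(b_{l_r}\wedge\dots\wedge b_{l_1})\big\rangle=\Big(\prod_{k=1}^ru_ks_k^{\,p_n}\Big)\det\big[s_k^{-p_{l_a}}\big]_{a,k=1,\dots,r}.
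\]
Comparison with \eqref{P} gives \eqref{real}.

It remains to consider the sign of $\zeta$ for $r\ge1$. The restriction of $T$ to $\Lambda^r$ has largest eigenvalue $s_1\cdots s_r$. This eigenvalue is simple, and $\zeta$ is an eigenvector for it. Since $T$ is non-negative, replacing the entries of $\zeta$ by their absolute values cannot decrease $\langle\zeta,T\zeta\rangle$. Hence one of $\zeta$, $-\zeta$ is non-negative. Now take $n=r$ and $p_a=a-1$ in \eqref{real}. The left side is the Vandermonde product $\prod_{j<k}(s_k^{-1}-s_j^{-1})$, which is positive. As $\Psi$ is non-negative, it is $\zeta$ which is non-negative.
\end{proof}

\begin{remark}
Writing out the matrix products in \eqref{real} gives a sum over sequences of subsets of $\{1,\dots,N\}$ which start from the empty set. At each of the times $p_1,\dots,p_n$ the element $1$ is inserted or deleted. Every other step takes the set to one which interlaces with it, and carries the weight given in Lemma \ref{L1}. The final set $I$ has weight $\langle\zeta,e_I\rangle$. So the signed sum \eqref{P} is the normalisation of a chain of interlacing sets with non-negative weights. This is the analogue, in the present setting, of the multilevel distribution in \cite[Cor.~2.8]{FW}.
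\end{remark}

A lower bound results from keeping only the sequences which return to the empty set at the times $p_2,p_4,\dots,p_{2\nu}$.

\begin{corollary}\label{C1}
In the setting of Proposition \ref{P2},
\begin{equation}\label{low}
P(g;p_1,\dots,p_n;\phi_1,\dots,\phi_r)\ge\prod_{i=1}^\nu g(p_{2i}-p_{2i-1})\;\det[\phi_k(p_{2\nu+a})]_{a,k=1,\dots,r}.
\end{equation}
\end{corollary}

\begin{proof}
There is equality if $\nu=0$ or $n=2$, so suppose $\nu\ge1$ and $n\ge3$. By Proposition \ref{P2} the vector $\Psi(p_1,p_2)$ has entry $g(p_2-p_1)$ at $e_\emptyset$. Its other entries are non-negative, so $\Psi(p_1,p_2)-g(p_2-p_1)e_\emptyset$ is non-negative. Applying the remaining operators in \eqref{Psi}, and using $Te_\emptyset=e_\emptyset$, we see that
\[
\Psi(p_1,\dots,p_n)-g(p_2-p_1)\Psi(p_3,\dots,p_n)
\]
is non-negative. Take the inner product with $\zeta$. The prefactor in \eqref{real} is positive and involves no point other than $p_n$, and thus
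\[
P(g;p_1,\dots,p_n;\phi_1,\dots,\phi_r)\ge g(p_2-p_1)\,P(g;p_3,\dots,p_n;\phi_1,\dots,\phi_r).
\]
Induction on $\nu$ gives \eqref{low}.
\end{proof}

\section{The sign of the Pfaffians --- completely monotone forces}\label{S3}

The bound \eqref{low} makes no reference to $N$ or to $Y$. It therefore survives the limits needed to reach \eqref{CM}.

\begin{prop}\label{P3}
Let $f$ be given by \eqref{CM}, and let $n=2\nu+r$. For all $x_1<\dots<x_n$,
\begin{equation}\label{main}
P_r(x)\ \ge\ \prod_{i=1}^\nu f(x_{2i}-x_{2i-1})\;\frac{\prod_{2\nu<i<j\le n}(x_j-x_i)}{\prod_{k=0}^{r-1}k!}\ >0 .
\end{equation}
\end{prop}

We deduce this from a statement in which the exponents are arbitrary real numbers.

\begin{lemma}\label{L2}
Let $\alpha_1<\dots<\alpha_N$ be real, let $w_1,\dots,w_N\ge0$, and put $f(t)=\sum_kw_ke^{-\alpha_kt}$ and $\phi_k(t)=e^{\alpha_kt}$. For $n=2\nu+r$ with $r\le N$, and all $x_1<\dots<x_n$,
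\begin{equation}\label{exp}
P(f;x;\phi_1,\dots,\phi_r)\ge\prod_{i=1}^\nu f(x_{2i}-x_{2i-1})\;\det[\phi_k(x_{2\nu+a})]_{a,k=1,\dots,r}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $w$ and $x$, and homogeneous of degree $\nu$ in $w$. We may therefore assume that all $w_k>0$, that $\sum_kw_k=1$, and that $x_i=hp_i$ for some $h>0$ and integers $p_i$. With $u_k=\sqrt{w_k}$ and $s_k=e^{-h\alpha_k}$ we have $f(hp)=g(p)$ and $e^{\alpha_khp}=s_k^{-p}$. So \eqref{exp} is \eqref{low}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Suppose first that $f$ is a finite sum $\sum_jw_je^{-\beta_jt}$ with $w_j\ge0$ and distinct $\beta_j>0$. Choose $\eta>0$ so small that $(r-1)\eta<\min_j\beta_j$, and adjoin the exponents $0,\eta,\dots,(r-1)\eta$ with weight zero. Lemma \ref{L2} then gives \eqref{exp} with $\phi_k(t)=e^{(k-1)\eta t}$.

Both sides of \eqref{exp} are multilinear and alternating in $\phi_1,\dots,\phi_r$. The functions
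\[
\frac1{(k-1)!}\Big(\frac{e^{\eta t}-1}{\eta}\Big)^{k-1}\qquad(k=1,\dots,r)
\]
are obtained from the $\phi_k$ by a triangular matrix with positive diagonal. Substituting them multiplies both sides by the same positive number. Letting $\eta\to0$ and evaluating the Vandermonde determinant gives the first inequality in \eqref{main}.

In general, dominated convergence shows that for each $t>0$
\[
f(t)=\lim_{L\to\infty}\sum_{j=1}^{L^2}\mu\big(\big[\tfrac{j-1}L,\tfrac jL\big)\big)\,e^{-jt/L}.
\]
Each side of the first inequality in \eqref{main} is a polynomial in finitely many values of $f$, so the inequality passes to the limit. The second inequality holds because $f>0$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The bound \eqref{lb} cannot be improved by a constant factor. The ratio of its two sides tends to $1$ when $\gamma<0$ and the pairs $\{x_{2i-1},x_{2i}\}$ are moved far from one another, and it equals $1$ when $\gamma=0$.
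\item For $r=0$ the exponents need not be bounded below. The same approximation shows that $\Pf A\ge\prod_if(x_{2i}-x_{2i-1})$ whenever $f(t)=\int_\R e^{-\alpha t}d\mu(\alpha)$, with $\mu$ positive and the integral convergent for $0<t\le x_n-x_1$. This applies to the gravitational forces along a geodesic in hyperbolic space and, for $x_n-x_1<\pi$, on the sphere, since
\[
\frac1{\sinh^2t}=4\sum_{j\ge1}je^{-2jt},\qquad \frac1{\sin^2t}=\int_{-\infty}^\infty\frac{\alpha\,e^{-\alpha t}}{1-e^{-\pi\alpha}}\,d\alpha\quad(0<t<\pi).
\]
\end{enumerate}
\end{remark}

\section{The sign of the Pfaffians --- power law forces}\label{S4}

For $\gamma>0$ the force \eqref{pow} is not completely monotone. We will reduce this case to $\gamma\le0$ by removing one point at a time.

It is convenient to use the exterior algebra of $\R^n$, whose standard basis we denote $\varepsilon_1,\dots,\varepsilon_n$. Put
\[
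\omega=\sum_{i<j}A_{ij}\,\varepsilon_i\wedge\varepsilon_j,\qquad \Omega_\nu=\frac{\omega^\nu}{\nu!},\qquad \hat\phi=\sum_i\phi(x_i)\varepsilon_i,
\]
and write $[\Theta]$ for the coefficient of $\varepsilon_1\wedge\dots\wedge\varepsilon_n$ in $\Theta$. The definition \eqref{P} then reads
\begin{equation}\label{form}
P(f;x;\phi_1,\dots,\phi_r)=[\Omega_\nu\wedge\hat\phi_1\wedge\dots\wedge\hat\phi_r].
\end{equation}

\subsection{Integration over interlacing variables}

The next formula does for bordered Pfaffians what \cite[Lem.~2.6]{FW} does for determinants. As there, it comes from taking differences of rows and integrating row by row.

\begin{lemma}\label{L3}
Let $\gamma>0$, $r\ge1$ and $n=2\nu+r\ge2$. Let $R_x$ be the region $x_1<y_1<x_2<\dots<y_{n-1}<x_n$. Then
\begin{equation}\label{rec}
P_r^\gamma(x)=\big(\gamma(1-\gamma)\big)^\nu\int_{R_x}P_{r-1}^{\gamma-2}(y_1,\dots,y_{n-1})\,dy_1\cdots dy_{n-1},
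\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\phi_k(t)=t^{k-1}/(k-1)!$. Define $D:\R^n\to\R^n$ by $(Dz)_1=z_1$ and $(Dz)_{i+1}=z_{i+1}-z_i$. Since $\det D=1$, the value of \eqref{form} is unchanged if $A$ is replaced by $DAD^T$ and each $\hat\phi_k$ by $D\hat\phi_k$.

We have $D\hat\phi_1=\varepsilon_1$, and this commutes with the even form $\Omega_\nu$. So $P_r^\gamma(x)$ is the sum \eqref{P} on the indices $2,\dots,n$, formed from the entries of $DAD^T$ and from the $r-1$ vectors $D\hat\phi_2,\dots,D\hat\phi_r$. The latter have entries
\[
(D\hat\phi_k)_{i+1}=\int_{x_i}^{x_{i+1}}\phi_{k-1}(y_i)\,dy_i .
\]
For $1\le i<j\le n-1$,
\begin{align*}
(DAD^T)_{i+1,j+1}&=(x_{j+1}-x_{i+1})^\gamma-(x_{j+1}-x_i)^\gamma-(x_j-x_{i+1})^\gamma+(x_j-x_i)^\gamma\\
&=\gamma(1-\gamma)\int_{x_i}^{x_{i+1}}\!\int_{x_j}^{x_{j+1}}(y_j-y_i)^{\gamma-2}\,dy_j\,dy_i .
\end{align*}
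When $j=i+1$ the assumption $\gamma>0$ is used twice: it gives $A_{i+1,i+1}=0^\gamma$, and it makes the double integral converge absolutely. In each monomial of \eqref{P} every index occurs exactly once. Each monomial is therefore an absolutely convergent integral over $R_x$, and their sum is \eqref{rec}.
\end{proof}

To use this when $r=0$ we create a border by sending $x_n$ to infinity. Reductions of this type are familiar from the earlier work \cite{AM,Fe}.

\begin{lemma}\label{L4}
Let $n\ge2$ be even and $\gamma\in\R$, and put $x_i'=1/(x_n-x_i)$ for $i<n$. Then $x_1'<\dots<x'_{n-1}$ and
\[
P_0^\gamma(x)=P_1^\gamma(x_1',\dots,x_{n-1}')\prod_{i=1}^{n-1}(x_n-x_i)^\gamma .
\]
\end{lemma}

\begin{proof}
Let $d_i=(x_n-x_i)^\gamma$. For $i<j<n$ we have $A_{ij}=d_id_j(x_j'-x_i')^\gamma$, while $A_{in}=d_i$. Take the factor $d_i$ out of row and column $i$, for each $i<n$. What remains is the matrix \eqref{A} for the points $x'$, bordered by a column of ones.
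\end{proof}

\subsection{Determination of the sign}\label{S4.2}

\begin{proof}[Proof of Proposition \ref{M2}]
We use induction on $n$, for all $r$ and $\gamma$ at once. If $\nu=0$, then $P_r^\gamma(x)$ is a positive multiple of $\prod_{i<j}(x_j-x_i)$ and $\Pi_{0,r}(\gamma)=1$. If $\gamma\le0$, then every factor in \eqref{Pi} is positive, and $P_r^\gamma(x)>0$ by Proposition \ref{P3}. So let $\nu\ge1$ and $\gamma>0$.

Suppose $r\ge1$. By the induction hypothesis the integrand in \eqref{rec} has the sign of $\Pi_{\nu,r-1}(\gamma-2)$ throughout $R_x$. Separating the factor $j=1$ in \eqref{Pi} shows that
\[
\Pi_{\nu,r}(\gamma)=(1-\gamma)^\nu\,\Pi_{\nu,r-1}(\gamma-2),
\]
so \eqref{rec} gives the claim.

Suppose $r=0$. By Lemma \ref{L4} and the induction hypothesis, $P_0^\gamma(x)$ has the sign of
\[
\Pi_{\nu-1,1}(\gamma)=\prod_{j=1}^{\nu-1}(2j-1-\gamma)^{\nu-j}=\Pi_{\nu,0}(\gamma).
\]
This completes the induction. The last product is zero precisely when $\gamma$ is an odd integer with $1\le\gamma\le n-3$.
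\end{proof}

\section{The inverse problem}\label{S5}

We call $f$ \emph{regular} if $P_0$, $P_1$ and $P_2$ are nonzero for all configurations on which they are defined, and \emph{positive} if they are all positive. By Propositions \ref{P3} and \ref{M2}, the forces \eqref{CM} and the power laws with $\gamma<1$ are positive, and a power law is regular unless $\gamma$ is a positive odd integer. The reduction of \eqref{CC} to such Pfaffians goes back to \cite{Mo,AM}. We give the algebra in full, as the signs are needed.

Write $\hat1=\sum_i\varepsilon_i$ and $\hat x=\sum_ix_i\varepsilon_i$. For $m\in\R^n$ let $\iota$ be the antiderivation with $\iota\varepsilon_i=m_i$, and put $M=\iota\hat1=\sum_im_i$. We have
\[
\iota\omega=-\sum_i(Am)_i\varepsilon_i,\qquad \iota\Omega_\nu=\Omega_{\nu-1}\wedge\iota\omega .
\]
The first set of equations in \eqref{CC} is therefore
\begin{equation}\label{lin}
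\iota\omega=\lambda(\hat x-c\hat1).
\end{equation}
If \eqref{lin} holds for some number $c$, with $\lambda\ne0$ and $M=1$, then $c$ is automatically the centre of mass, because $m^TAm=0$.

We will also use that, for $\Theta$ of degree $n-1$, the number $[\Theta\wedge\varepsilon_i]$ is $(-1)^{n-i}$ times the coefficient in $\Theta$ of the basis element which omits $\varepsilon_i$.

\subsection{The case of $n$ even}

\begin{prop}\label{P5}
Let $f$ be regular and $n=2\nu\ge2$. For each $c\in\R$ the system \eqref{CC} has exactly one solution $(m,\lambda)$. It is given by $\lambda=\lambda_*(x)$ and
\begin{equation}\label{me}
m_i=(-1)^{i-1}\frac{P_1(x^{(i)})}{P_2(x)}\big(c_*(x^{(i)})-c\big).
\end{equation}
If $f$ is positive, then all $m_i>0$ if and only if \eqref{pos1} holds.
\end{prop}

\begin{proof}
The forms $\Omega_\nu\wedge\hat1$ and $\Omega_\nu\wedge\varepsilon_i$ have degree $n+1$, and so are zero. Applying $\iota$ to them shows that any solution of \eqref{lin} satisfies
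\[
\lambda\,\Omega_{\nu-1}\wedge\hat x\wedge\hat1+M\Omega_\nu=0,\qquad
\lambda\,\Omega_{\nu-1}\wedge(\hat x-c\hat1)\wedge\varepsilon_i+m_i\Omega_\nu=0 .
\]
By \eqref{form} and \eqref{star} these equations say that
\begin{equation}\label{two}
MP_0(x)=\lambda P_2(x),\qquad m_iP_0(x)=(-1)^{i-1}\lambda P_1(x^{(i)})\big(c_*(x^{(i)})-c\big).
\end{equation}
With $M=1$ they force $\lambda=\lambda_*(x)$ and \eqref{me}.

Conversely, fix $c$ and take $\lambda=\lambda_*(x)$, which is nonzero. Since $\det A=P_0(x)^2\ne0$, equation \eqref{lin} has a solution $m$. The first equation in \eqref{two} gives $M=1$, and then $c$ is the centre of mass. The last assertion is read off from \eqref{me}.
\end{proof}

\subsection{The case of $n$ odd}

\begin{prop}\label{P6}
Let $f$ be regular and $n=2\nu+1\ge3$. The kernel of $A$ is spanned by the vector $\kappa$ with entries $\kappa_i=(-1)^{i-1}P_0(x^{(i)})$. For each $\lambda\in\R$ the system \eqref{CC} has exactly one solution $(m,c)$. It is given by $c=c_*(x)$ and
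\begin{equation}\label{mo}
m_i=(-1)^{i-1}\frac{P_2(x^{(i)})}{P_1(x)}\big(\lambda_*(x^{(i)})-\lambda\big).
\end{equation}
If $f$ is positive, then all $m_i>0$ if and only if \eqref{pos2} holds.
\end{prop}

\begin{proof}
We have $[\Omega_\nu\wedge\varepsilon_i]=\kappa_i$, and hence
\[
\sum_i\kappa_i=P_1(x)\ne0,\qquad \sum_i\kappa_ix_i=c_*(x)P_1(x).
\]
Applying $\iota$ to $\Omega_{\nu+1}=0$ gives $\kappa^TAm=0$ for every $m$, so $A\kappa=0$. The principal minor $P_0(x^{(1)})^2$ is nonzero, so $A$ has rank $n-1$. Its kernel is thus spanned by $\kappa$, and its range is the orthogonal complement of $\kappa$.

For $\lambda\ne0$ it follows that \eqref{lin} can be solved if and only if $c=c_*(x)$. The solutions then form a line parallel to $\kappa$, on which exactly one point has $M=1$. For $\lambda=0$ the only solution with $M=1$ is $\kappa/P_1(x)$, and its centre of mass is again $c_*(x)$.

To find the masses, apply $\iota$ to $\Omega_\nu\wedge\hat1\wedge\varepsilon_i=0$. With $M=1$ this gives
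\[
\lambda\,\Omega_{\nu-1}\wedge\hat x\wedge\hat1\wedge\varepsilon_i+\Omega_\nu\wedge\varepsilon_i-m_i\,\Omega_\nu\wedge\hat1=0 .
\]
Equivalently $m_iP_1(x)=(-1)^{i-1}\big(P_0(x^{(i)})-\lambda P_2(x^{(i)})\big)$, which is \eqref{mo}. The last assertion is read off from this formula.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item As an illustration take Newton's law and $x=(-1,0,1)$. Then $P_1(x)=7/4$, and \eqref{mo} gives $m_1=m_3=4(1-\lambda)/7$ and $m_2=(8\lambda-1)/7$. These are positive for $1/8<\lambda<1$.
\item Nonzero point charges $q_i$ at the points $x_i$, interacting by Coulomb's law, are in equilibrium precisely when $Aq=0$ with $f(t)=t^{-2}$. So an even number of collinear charges is never in equilibrium. For an odd number, every configuration is an equilibrium for exactly one choice of charges up to a common factor, and these charges alternate in sign.
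\item For Newton's law let $E_n$ be the set of configurations with $x_1=0$ and $x_n=1$ which are central for some positive masses. By \eqref{pos1} and \eqref{pos2} it is open in $\R^{n-2}$, and the admissible values of the parameter form an interval whose endpoints depend continuously on $x$. Thus \eqref{me} and \eqref{mo} define a continuous map from $E_n\times(0,1)$ to the open simplex of positive masses. By Moulton's theorem, recalled in the Introduction, this map is a bijection, and by invariance of domain it is a homeomorphism. In particular $E_n$ is contractible for every $n$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AvMW} M.~Adler, P.~van Moerbeke and D.~Wang, \emph{Random matrix minor processes related to percolation theory}, Random Matrices Theory Appl. \textbf{2} (2013), 1350008.

\bibitem{AM} A.~Albouy and R.~Moeckel, \emph{The inverse problem for collinear central configurations}, Celestial Mech. Dynam. Astronom. \textbf{77} (2000), 77--91.

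\bibitem{Bu} H.~E. Buchanan, \emph{On certain determinants connected with a problem in celestial mechanics}, Bull. Amer. Math. Soc. \textbf{15} (1909), 227--231.

\bibitem{Ch} D.~Cheliotis, \emph{Triangular random matrices and biorthogonal ensembles}, Statist. Probab. Lett. \textbf{134} (2018), 36--44.

\bibitem{Fe} D.~L. Ferrario, \emph{Pfaffians and the inverse problem for collinear central configurations}, Celestial Mech. Dynam. Astronom. \textbf{132} (2020), article 32.

\bibitem{FW} P.~J. Forrester and D.~Wang, \emph{Muttalib--Borodin ensembles in random matrix theory --- realisations and correlation functions}, Electron. J. Probab. \textbf{22} (2017), paper 54; arXiv:1502.07147.

\bibitem{GaKr} F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, Providence, RI, 2002.

\bibitem{GK} G.~Golub and W.~Kahan, \emph{Calculating the singular values and pseudo-inverse of a matrix}, J. SIAM Ser. B Numer. Anal. \textbf{2} (1965), 205--224.

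\bibitem{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem{Mo} F.~R. Moulton, \emph{The straight line solutions of the problem of $n$ bodies}, Ann. of Math. (2) \textbf{12} (1910), 1--17.

\bibitem{St} J.~R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem{Wi} D.~V. Widder, \emph{The Laplace transform}, Princeton University Press, Princeton, NJ, 1941.

\bibitem{Xi} Z.~Xie, \emph{An analytical proof on certain determinants connected with the collinear central configurations in the $n$-body problem}, Celestial Mech. Dynam. Astronom. \textbf{118} (2014), 89--97.

\bibitem{YCKUB} J.~Yoo, S.~Chandrasekharan, R.~K. Kaul, D.~Ullmo and H.~U. Baranger, \emph{On the sign problem in the Hirsch--Fye algorithm for impurity problems}, J. Phys. A \textbf{38} (2005), 10307--10310.

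\end{thebibliography}

\end{document}
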